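\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cHom}{\mathcal{H}om}

\title{Towards a quantum to classical principle\\ for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
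Let $X$ be a variety of partial flags in $\C^n$. Call a degree \emph{nested}
if the Harder--Narasimhan filtrations of the tautological subbundles on a
general rational curve of that degree form a single chain. We prove that every
nonzero three-point Gromov--Witten invariant of nested degree is one explicit
classical Littlewood--Richardson coefficient of a variety of flags in $\C^N$,
with $N\le 2n^{12/5}$. These invariants therefore have a combinatorial rule
and belong to $\#\mathrm P$. The other degrees are left open.
\end{abstract}

{\def\thefootnote{}\footnotetext{Key words: Littlewood--Richardson rule,
quantum cohomology, flag varieties, affine Grassmannian.\\
Mathematics Subject Classification: 14M15, 14N35.}}

\section{Introduction}

The structure constants of Schubert calculus count geometric objects, and one
would like them to count combinatorial objects as well. Thomas and Yong
\cite{TY} achieved this for (co)minuscule varieties by jeu de taquin. Chaput
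and Perrin \cite{CP} carried their rule over to many $\Lambda$-(co)minuscule
classes in Kac--Moody homogeneous spaces. In finite type $A$ much more is now
known. There are puzzle rules for flags with at most three steps
\cite{BKPT,KZJ}. For all permutations, Spink and Tewari \cite{ST} gave a
nonnegative formula, Lam \cite{Lam} gave a counting rule, and Hodges and Yin
\cite{HY} gave a rule that places the structure constants in the counting
class $\#\mathrm P$.

One Kac--Moody homogeneous space, the affine Grassmannian, carries a second
Schubert calculus, because its homology is also a ring. By results of
Peterson, proved in \cite{Woo,LS}, the structure constants of this ring are
the three-point genus zero Gromov--Witten invariants of finite dimensional
flag varieties. In type $A$ they are the structure constants of $k$-Schur
functions \cite{Lam08}. The rules above do not cover these numbers, which
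suggests the following question.

\begin{ques}\label{question}
Which three-point Gromov--Witten invariants of varieties of flags in $\C^n$
can be written explicitly as classical Littlewood--Richardson coefficients of
varieties of flags in $\C^N$, with $N$ polynomial in $n$?
\end{ques}

For Grassmannians all of them can, by the theorem of Buch, Kresch and Tamvakis
\cite{BKT}, which rests on Buch's kernel and span of a curve \cite{Buch}. That
theorem was extended to cominuscule varieties in \cite{CMP} and to $K$-theory
in \cite{BM}. For other flag varieties, Leung and Li \cite{LL} found
identities that lower the degree under conditions on the descents of the three
classes. In this paper we answer Question \ref{question} for a family of
degrees, with no condition on the classes. The new feature is that the ambient
vector space is allowed to grow.

Let $X=\Fl(k_1,\dots,k_r;n)$. A morphism $\PP^1\to X$ of degree
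$d=(d_1,\dots,d_r)$ is a flag $F_1\subset\dots\subset F_r$ of subbundles of
$\cO^{n}$, where $F_a$ has rank $k_a$ and degree $-d_a$. We say that $d$ is
\emph{nested} if, for a general such flag, the terms of the
Harder--Narasimhan filtrations of $F_1,\dots,F_r$ are totally ordered by
inclusion. Every degree on a Grassmannian is nested, and so is every degree
for which the $F_a$ are semistable. Write $\langle u,v,w\rangle_d^X$ for the
invariant of degree $d$ of three Schubert classes $\sigma_u,\sigma_v,\sigma_w$.
With $k_0=d_0=d_{r+1}=0$ and $k_{r+1}=n$, set
\begin{equation}\label{eq-m}
m(d)=\max_{1\le a\le r+1}\left\lceil\frac{d_a-d_{a-1}}{k_a-k_{a-1}}\right\rceil .
\end{equation}

\begin{theo}\label{theo-intro}
Let $d$ be a nested degree on $X$ for which some three-point invariant is
nonzero. Then $N=2^{m(d)}n$ is at most $2n^{12/5}$, and there are an explicit
variety $Y$ of flags in $\C^N$ with at most $2r$ steps and an explicit map
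$u\mapsto\widehat u$ such that
$$\langle u,v,w\rangle_d^X=\int_Y\sigma_{\widehat u}\,\sigma_{\widehat v}\,
\sigma_{\widehat w}\qquad\text{for all }u,v,w.$$
\end{theo}

The equality comes from a birational equivalence between the variety of curves
and the classical intersection, so it also holds in $K$-theory. Combined with
\cite{Lam} and \cite{HY}, it gives a counting rule for these invariants and
puts them in $\#\mathrm P$.

This falls short of a full answer to Question \ref{question}. Nestedness is a
strong hypothesis once $r\ge2$: it already fails for the degree $(1,1)$ on
$\Fl(1,2;3)$. In particular we do not obtain a rule for all products of
$k$-Schur functions, and we say nothing outside type $A$.

The proof alternates two recursions. The first adds to the flag the constant
part of one of its members. It uses Buch's kernel and is close to the
comparison formula of \cite{Woo}. The second replaces $V=\C^n$ by
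$V\otimes H^0(\cO(1))$ and certain members $F$ of the flag by $H^0(F(1))$.
Passing to twisted sections goes back to Str\o mme \cite{Str}. Our observation
is that, in nested degrees, the resulting subspaces are characterised by
Schubert conditions with respect to three \emph{general} flags. The reason is
that three general subspaces of half dimension always have the form
$V\otimes\ell_1$, $V\otimes\ell_2$, $V\otimes\ell_3$. Each use of this
recursion doubles the dimension, and a slope estimate shows that it is used
only a logarithmic number of times.

Section \ref{sec-rec} sets up the notation and proves the two recursions. In
Section \ref{sec-main} we state a more precise form of Theorem
\ref{theo-intro} and prove it. Section \ref{sec-cons} gives the consequences,
two examples, and the point where the method stops.

\medskip\noindent
{\bf Convention:} Varieties are complex and may be reducible or empty. Two
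varieties are called birational if they have isomorphic dense open subsets.
The slope of a vector bundle is its degree divided by its rank.

\section{Rational curves and recursions}\label{sec-rec}

\subsection{Schubert cells}

Let $V$ have dimension $n$, let $0=k_0<k_1<\dots<k_r<k_{r+1}=n$, and let
$X=\Fl(k_1,\dots,k_r;V)$. We complete each flag by $F_0=0$ and $F_{r+1}=V$. A
\emph{word} for $X$ is a sequence $u=u_1\cdots u_n$ in which each letter
$a\in[1,r+1]$ occurs $k_a-k_{a-1}$ times. Given a complete flag $E$ in $V$, it
defines the Schubert cell
$$\Omega_u(E)=\{F\in X:\ \dim (F_a\cap E_p)=\#\{q\le p: u_q\le a\}
\text{ for all }a,p\}.$$
The dimension of this cell is the number of inversions of $u$, so the weakly
decreasing word gives the open cell. Let $\sigma_u$ be the class of the
closure. The Poincar\'e dual of $\sigma_w$ is the class of the reversed word,
and pull-back to the complete flag variety is an injective ring morphism which
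sends Schubert classes to Schubert classes. Hence $\int_X\sigma_u\sigma_v\sigma_w$
is a Schubert structure constant for $S_n$, whose three permutations are
computed from the words in polynomial time.

\subsection{Gromov--Witten varieties}

Let $d\in\mathbb Z_{\ge0}^r$, and put $d_0=d_{r+1}=0$. Let $M_d$ be the space
of morphisms $f:\PP^1\to X$ of degree $d$. We view its points as flags of
subbundles $F_a\subset V\otimes\cO$ with $\deg F_a=-d_a$. We use two classical
results.

\begin{fact}[\cite{Tho,KP}]\label{fact-irr}
The space $M_d$ is nonempty, smooth and irreducible, of dimension
$\dim X+\sum_{a=1}^r d_a(k_{a+1}-k_{a-1})$.
\end{fact}

\begin{fact}[\cite{Kle}]\label{fact-kleiman}
Let $\varphi$ be a morphism from a smooth irreducible variety $Z$ to a
homogeneous space $H$ of a connected algebraic group. Let $\Omega\subset H$ be
smooth, irreducible and locally closed, and let $Z^\circ\subset Z$ and
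$\Omega^\circ\subset\Omega$ be dense open subsets. For a general element
$\gamma$ of the group, the scheme $\varphi^{-1}(\gamma\Omega)$ is smooth, it is
empty or of pure codimension $\operatorname{codim}\Omega$, and
$Z^\circ\cap\varphi^{-1}(\gamma\Omega^\circ)$ is dense in it.
\end{fact}

Fix distinct points $z_1,z_2,z_3\in\PP^1$ and let $\ev:M_d\to X^3$ be the
evaluation at these points. A \emph{problem} is a tuple
$\cP=(X,d,u^1,u^2,u^3)$, where the $u^s$ are words. For a triple
$E=(E^1,E^2,E^3)$ of complete flags, its \emph{Gromov--Witten variety} is
$$\GW(\cP,E)=\ev^{-1}\big(\Omega_{u^1}(E^1)\times\Omega_{u^2}(E^2)\times
\Omega_{u^3}(E^3)\big).$$
For $E$ general, $\langle u^1,u^2,u^3\rangle^X_d$ is the cardinality of this
variety if it is finite, and is zero otherwise; see \cite{FP}. For $d=0$ this
is the classical intersection number.

\begin{defi}
A problem $\cP$ \emph{reduces} to a problem $\cP'$ if the following holds. For
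every dense open set $\cU'$ of triples of flags for $\cP'$, there is a dense
open set $\cU$ of triples of flags for $\cP$ such that, for each $E\in\cU$,
the variety $\GW(\cP,E)$ is birational to $\GW(\cP',E')$ for some $E'\in\cU'$.
\end{defi}

This relation is transitive, and it implies that $\cP$ and $\cP'$ have the
same invariant.

\subsection{Nested degrees}

A vector bundle $F$ on $\PP^1$ is a sum of line bundles. The sum $F^{\ge e}$
of the summands of degree at least $e$ does not depend on the decomposition.
These subbundles are the terms of the Harder--Narasimhan filtration. If $F$ is
a subbundle of $V\otimes\cO$, all its summands have degree at most $0$, and
$F^{\ge0}=H^0(F)\otimes\cO$.

\begin{defi}
The degree $d$ is \emph{nested} if, for general $f\in M_d$, the subbundles
$F_a^{\ge e}$, for $a\in[1,r]$ and $e\in\mathbb Z$, are totally ordered by
inclusion.
\end{defi}

The $F_a$ themselves are among these subbundles.

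\begin{exam}\label{exam-nested}
The following degrees are nested.
\begin{enumerate}
\item Any degree, when $r=1$.
\item The \emph{semistable} degrees $d_a=m_ak_a$, with integers
$m_1\ge\dots\ge m_r\ge0$. Indeed, choosing successively general maps
$\cO(-m_a)^{k_a}\to\cO(-m_{a+1})^{k_{a+1}}$, with $m_{r+1}=0$, gives a curve
with $F_a\simeq\cO(-m_a)^{k_a}$ for all $a$. This is an open condition.
\item The degrees $d_a=k_a-\kappa$, with $0\le\kappa\le k_1$. Adding a trivial
summand to a curve of the previous kind gives
$F_a\simeq\cO^\kappa\oplus\cO(-1)^{k_a-\kappa}$. This is again an open
condition, and it forces all the $F_a^{\ge0}$ to be equal.
\end{enumerate}
\end{exam}

Let $J=\{j\in[0,r+1]:d_j=0\}$. For $j\in J$ the bundle $F_j$ is constant, and
we write $F_j=V_j\otimes\cO$. A \emph{gap} is a pair $(j,i)$ with $j<i$ such
that $j$ and $i+1$ are consecutive elements of $J$. The members
$F_{j+1},\dots,F_i$ then move between the two constant bundles $F_j$ and
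$F_{i+1}$.

\subsection{The kernel recursion}

Let $k_a<\kappa<k_{a+1}$. Let $X^+$ be the flag variety with one more step, of
dimension $\kappa$. Let $d^+$ be the degree on $X^+$ which is $0$ at the new
step and agrees with $d$ at the others.

\begin{lemm}\label{lemm-insert}
Suppose that for general $f\in M_d$ there is a subspace $K\subset V$ of
dimension $\kappa$ with $F_a\subsetneq K\otimes\cO\subsetneq F_{a+1}$. Then
$$(\kappa-k_a)(k_{a+1}-\kappa-d_{a+1})\ \ge\ d_a(k_{a+1}-\kappa).$$
\end{lemm}

\begin{proof}
The projection $M_{d^+}\to M_d$ is dominant. By Fact \ref{fact-irr},
\[\dim M_{d^+}-\dim M_d=(\kappa-k_a)(k_{a+1}-\kappa)-d_a(k_{a+1}-\kappa)
-d_{a+1}(\kappa-k_a).\qedhere\]
\end{proof}

\begin{lemm}\label{lemm-h0}
If $(j,i)$ is a gap, then $h^0(F_{j+1})=\max(k_j,\,k_{j+1}-d_{j+1})$ for general
$f\in M_d$.
\end{lemm}

\begin{proof}
Let $\kappa$ be the general value of $h^0(F_{j+1})$. We have $\kappa\ge k_j$
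because $F_j$ is constant, $\kappa\ge k_{j+1}-d_{j+1}$ by Riemann--Roch, and
$\kappa<k_{j+1}$ because $d_{j+1}>0$. If $\kappa>k_j$, Lemma \ref{lemm-insert}
with $a=j$ gives $\kappa\le k_{j+1}-d_{j+1}$.
\end{proof}

Say that a gap $(j,i)$ \emph{has a kernel} if $d_{j+1}<k_{j+1}-k_j$. In that
case put $\kappa=k_{j+1}-d_{j+1}$ and form $X^+$ and $d^+$. For a word $u$, let
$u^+$ be obtained by adding $1$ to all letters larger than $j+1$, and to the
first $d_{j+1}$ occurrences of the letter $j+1$.

\begin{prop}[Kernel recursion]\label{prop-kernel}
If the gap $(j,i)$ has a kernel, then $(X,d,u,v,w)$ reduces to
$(X^+,d^+,u^+,v^+,w^+)$. If $d$ is nested, so is $d^+$. Moreover
$m(d^+)=m(d)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemm-h0}, the locus where $h^0(F_{j+1})=\kappa$ is open and dense
in $M_d$. Over it the projection $M_{d^+}\to M_d$ is an isomorphism, whose
inverse adds the member $F_{j+1}^{\ge0}$. The preimage of $\Omega_u(E)$ in
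$X^+$ is smooth and irreducible, and $\Omega_{u^+}(E)$ is its open cell. The
first claim now follows from Facts \ref{fact-irr} and \ref{fact-kleiman},
with the same flags for both problems.

The new member is constant and was already one of the $F_a^{\ge e}$, so
nestedness is preserved. In \eqref{eq-m}, one ratio strictly between $0$ and
$1$ is replaced by the two ratios $0$ and $1$, so $m$ is unchanged.
\end{proof}

In $d^+$, the gap that replaces $(j,i)$ starts at the new member and has no
kernel. The other gaps are unchanged, up to renumbering.

\subsection{The doubling recursion}

Throughout this subsection we assume that every gap $(j,i)$ satisfies
\begin{equation}\tag{D}\label{eq-D}
d_i=k_i-k_j\qquad\text{and}\qquad d_a\ge k_a-k_j\quad\text{for }j<a<i .
\end{equation}
For $a\in[0,r+1]$, let $a^-$ be the largest element of $J$ that is at most
$a$. Set
$$k'_a=k_a+k_{a^-},\qquad d'_a=d_a-(k_a-k_{a^-}).$$
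By \eqref{eq-D} all the $d'_a$ are nonnegative. They vanish for $a\in J$, and
also for $a=i$ whenever $(j,i)$ is a gap. Let $S=H^0(\PP^1,\cO(1))$ and
$$W=V\otimes S,\qquad X'=\Fl(k'_1,\dots,k'_r;W).$$
Let $g$ be the weakly decreasing word of length $n$ that has exactly $k_{a^-}$
letters at most $a$, for every $a$. Its letters lie in $J$. If $u$ is a word
for $X$, then the concatenation $gu$ is a word for $X'$.

\begin{prop}[Doubling recursion]\label{prop-double}
Under \eqref{eq-D}, the problem $\cP=(X,d,u^1,u^2,u^3)$ reduces to
$\cP'=(X',d',gu^1,gu^2,gu^3)$. If $d$ is nested, so is $d'$. If $d\ne0$, then
$m(d')=m(d)-1$.
\end{prop}

We prepare the proof with two lemmas. Let
$\varepsilon:W\otimes\cO\to V\otimes\cO(1)$ be the evaluation map. Choose
nonzero $\ell_s\in S$ vanishing at $z_s$, scaled so that
$\ell_3=\ell_1+\ell_2$. After trivialising the fibre of $\cO(1)$ at $z_s$, the
map $\varepsilon$ gives a surjection $\varepsilon_s:W\to V$ with kernel
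$W_s=V\otimes\ell_s$.

\begin{lemm}\label{lemm-three}
Let $U\subset W$ have dimension $2k$, and suppose that $\dim(U\cap W_s)=k$ for
$s=1,2,3$. Then $U=A\otimes S$ for a subspace $A\subset V$ of dimension $k$.
\end{lemm}

\begin{proof}
Write $U\cap W_s=A_s\otimes\ell_s$. By dimension,
$U=(A_1\otimes\ell_1)\oplus(A_2\otimes\ell_2)$. Since $U$ contains
$A_3\otimes(\ell_1+\ell_2)$, we get $A_3\subset A_1\cap A_2$. So the three
subspaces are equal.
\end{proof}

Let $Z\subset M_{d'}$ be the locally closed subvariety of curves $F'$ such that
\begin{equation}\label{eq-Z}
\dim\big(F'_a(z_s)\cap W_s\big)=k_{a^-}\qquad\text{for all }a\text{ and }s.
\end{equation}
The maps $\varepsilon_s$ define a morphism $Z\to X^3$, sending $F'$ to
$(\varepsilon_sF'(z_s))_{s=1,2,3}$. Let $M_d^\circ\subset M_d$ be the open
subset where $F_i/F_j\simeq\cO(-1)^{k_i-k_j}$ for every gap $(j,i)$.

\begin{lemm}\label{lemm-Z}
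The variety $Z$ is smooth and irreducible, and its points satisfy
$F'_j=V_j\otimes S\otimes\cO$ for $j\in J$, for some flag $(V_j)_{j\in J}$ in
$V$. There are a nonempty open subset $Z^\circ\subset Z$ and an isomorphism
$Z^\circ\to M_d^\circ$ which preserves the flag $(V_j)$ and commutes with the
morphisms to $X^3$.
\end{lemm}

\begin{proof}
Let $X_J$ be the variety of flags $(V_j)_{j\in J}$ in $V$ with $\dim V_j=k_j$.
Let $\widetilde Z\subset M_{d'}$ consist of the curves with
$F'_j=V_j\otimes S\otimes\cO$ for all $j\in J$, for some point of $X_J$. It is a
$\GL(V)$-homogeneous fibre bundle over $X_J$. The fibre is a product, over the
gaps $(j,i)$, of spaces of curves of fixed degree in flag varieties of
$(V_{i+1}/V_j)\otimes S$. By Fact \ref{fact-irr}, $\widetilde Z$ is smooth and
irreducible.

For $j\in J$ the bundle $F'_j$ is constant of rank $2k_j$, so
$Z\subset\widetilde Z$ by Lemma \ref{lemm-three}. On $\widetilde Z$ the
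intersection in \eqref{eq-Z} always contains $V_{a^-}\otimes\ell_s$. Hence $Z$
is open in $\widetilde Z$.

Let $F'\in\widetilde Z$ and let $(j,i)$ be a gap. Since $d'_i=0$, we have
$F'_i/F'_j=U\otimes\cO$ for a subspace $U\subset(V_{i+1}/V_j)\otimes S$ of
dimension $k_i-k_j$. The map $\varepsilon$ induces
\begin{equation}\label{eq-pencil}
U\otimes\cO\longrightarrow (V_{i+1}/V_j)\otimes\cO(1).
\end{equation}
Let $Z^\circ\subset\widetilde Z$ be the open subset where, for each gap, this
map is injective on every fibre. Injectivity at $z_s$ implies that
$F'_a(z_s)\cap W_s\subset V_j\otimes S$ for $j<a\le i$. Thus $Z^\circ\subset Z$.

To see that $Z^\circ$ is nonempty, take a basis $(e_p)$ of $V_{i+1}/V_j$. Let
$U$ be spanned by the vectors $e_p\otimes\ell_1+e_{p+1}\otimes\ell_2$ for
$1\le p\le k_i-k_j$; this makes sense because $k_i<k_{i+1}$. Then
\eqref{eq-pencil} is injective on every fibre. Inside $U\otimes\cO$ choose any
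flag of subbundles of the required ranks and degrees, which exists by Fact
\ref{fact-irr}.

For $F'\in Z^\circ$ set $F_a=\varepsilon(F'_a)\otimes\cO(-1)$. For $j\in J$ this
is $V_j\otimes\cO$. For $j<a\le i$ in a gap, it is a subbundle containing
$F_j$, and $\varepsilon$ induces an isomorphism
\begin{equation}\label{eq-twist}
F'_a/F'_j\ \simeq\ (F_a/F_j)\otimes\cO(1).
\end{equation}
So $F_a$ has rank $k_a$ and degree $-d'_a-(k_a-k_j)=-d_a$. Taking $a=i$ shows
that $F\in M_d^\circ$.

Conversely, let $F\in M^\circ_d$. Put $F'_j=V_j\otimes S\otimes\cO$ for
$j\in J$. In each gap put $U=H^0((F_i/F_j)\otimes\cO(1))$, a subspace of
$(V_{i+1}/V_j)\otimes S$. Evaluation identifies $U\otimes\cO$ with
$(F_i/F_j)\otimes\cO(1)$, and \eqref{eq-twist} then defines the $F'_a$. This
construction works in families by cohomology and base change, and it is
inverse to the previous one. The two compatibilities follow from the formula
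for $F_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-double}]
Let $\Sigma$ be the set of triples $E'=(E'^1,E'^2,E'^3)$ of complete flags in
$W$ with $E'^s_n=W_s$. Such a triple amounts to two triples $D,E$ of complete
flags in $V$, through
$$E'^s_p=D^s_p\otimes\ell_s,\qquad E'^s_{n+p}=\varepsilon_s^{-1}(E^s_p)
\qquad(0\le p\le n).$$
For any subspace $U\subset W$ we have
$$\dim (U\cap E'^s_{n+p})=\dim (U\cap W_s)+\dim(\varepsilon_sU\cap E^s_p).$$
Compare this with the definition of $\Omega_{gu^s}(E'^s)$. A curve
$F'\in M_{d'}$ lies in $\GW(\cP',E')$ if and only if it lies in $Z$ and, for
each $s$, the flag $\varepsilon_sF'(z_s)$ lies in $\Omega_{u^s}(E^s)$ and the
flag $(V_j)$ lies in the open cell of $X_J$ defined by $D^s$.

Apply Fact \ref{fact-kleiman} to the morphisms from $Z$ and from $M_d$ to
$(X\times X_J)^3$, which is homogeneous under $\GL(V)^6$. For general $(D,E)$,
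the set $\GW(\cP',E')\cap Z^\circ$ is dense in $\GW(\cP',E')$, and its image
under the isomorphism of Lemma \ref{lemm-Z} is open and dense in $\GW(\cP,E)$.
The two varieties are therefore birational for all $E'$ in a dense open subset
$\Sigma^\circ$ of $\Sigma$.

It remains to see that such triples $E'$ are general. The group $\GL(W)$ is
transitive on triples of pairwise complementary $n$-dimensional subspaces,
since the third is the graph of an isomorphism between the first two. So
$\GL(W)\cdot\Sigma$ is open in the variety of triples of flags. Given a dense
open set $\cU'$ of triples, it follows that
$\Sigma^\circ\cap(\GL(W)\cdot\cU')$ is open and dense in $\Sigma$. Its image
under $E'\mapsto E$ contains a dense open set $\cU$. Translating a triple by
$\GL(W)$ does not change its Gromov--Witten variety up to isomorphism. Hence
$\cP$ reduces to $\cP'$.

Now assume that $d$ is nested. The complement of $Z^\circ$ in $M_{d'}$ may be
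dense, so we first note what the $\GL(W)$-translates of $Z^\circ$ are. A
curve in $M_{d'}$ consists of a constant flag, with members $F'_j$ for $j\in J$
and $F'_i$ for each gap $(j,i)$, and of a curve of flags in each quotient
$F'_i/F'_j$. The group $\GL(W)$ is transitive on the constant flags, and
membership of $Z^\circ$ depends only on the constant flag. Thus
$\GL(W)\cdot Z^\circ=M_{d'}$, and nestedness of $d'$ can be tested on a general
point of $Z^\circ$.

A constant subbundle of $F_a$ or of $F'_a$ is a direct summand. So for
$j<a\le i$ in a gap and $e\le0$, the bundle $(F'_a)^{\ge e}$ lies between
$F'_j$ and $F'_i$, and \eqref{eq-twist} identifies $(F'_a)^{\ge e}/F'_j$ with
$(F_a^{\ge e-1}/F_j)\otimes\cO(1)$. These bundles are totally ordered within
each gap. The gaps occupy successive intervals of the flag, so $d'$ is nested.

Finally consider the ratios in \eqref{eq-m}. For $a\notin J$ the ratio
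decreases by $1$ in passing from $d$ to $d'$. For $a\in J$ it is nonpositive
for $d$ and zero for $d'$, because $d'_{a-1}=d'_a=0$. If $d\neq0$ then
$m(d)\ge1$, and so $m(d')=m(d)-1$.
\end{proof}

\section{Main result and its proof}\label{sec-main}

\subsection{Statement of the main result}

Starting from $(X,d)$, repeat the following round as long as the degree is
nonzero.
\begin{enumerate}
\item Apply the kernel recursion to each gap that has a kernel.
\item If \eqref{eq-D} fails, stop. Otherwise apply the doubling recursion.
\end{enumerate}

\begin{defi}
The degree $d$ is \emph{reducible} if this procedure reaches the degree zero.
In that case let $Y$ be the last flag variety, and let $\widehat u$ be the word
obtained from $u$ by the successive operations $u\mapsto u^+$ and
$u\mapsto gu$.
\end{defi}

Reducibility is a numerical condition on the $k_a$ and the $d_a$.

\begin{theo}\label{theo-main}
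Let $d$ be a degree on $X=\Fl(k_1,\dots,k_r;n)$.
\begin{enumerate}
\item If $d$ is reducible, then $Y$ is a variety of flags with at most $2r$
steps in a space of dimension $2^{m(d)}n$, and every problem $(X,d,u,v,w)$
reduces to $(Y,0,\widehat u,\widehat v,\widehat w)$.
\item If some three-point invariant of degree $d$ is nonzero, then
$m(d)<1+2\ln n$.
\item If some three-point invariant of degree $d$ is nonzero and $d$ is nested,
then $d$ is reducible.
\end{enumerate}
\end{theo}

Since $1+2\ln2<12/5$, this implies Theorem \ref{theo-intro}.

\subsection{Slope estimates}

In this subsection we assume that some three-point invariant of degree $d$ is
nonzero, and $f$ is a general point of $M_d$.

\begin{lemm}\label{lemm-two}
Every subbundle $B$ of $f^*T_X$ satisfies $\deg B\le2\rk B$.
\end{lemm}

\begin{proof}
A curve $f_0$ counted by a nonzero invariant is a reduced isolated point of its
Gromov--Witten variety, by Fact \ref{fact-kleiman}. So the differential of
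$\ev$ at $f_0$ is injective, that is $H^0(f_0^*T_X\otimes\cO(-3))=0$. By
semicontinuity the same holds for $f$. Hence
$\deg B-2\rk B=\chi(B\otimes\cO(-3))\le0$.
\end{proof}

We apply this to the following subbundles. Let $A\subset C$ be subbundles of
$V\otimes\cO$, each comparable with all the $F_a$. Let $T(A,C)\subset f^*T_X$
be the subbundle of tangent vectors that move only the members lying strictly
between $A$ and $C$, and keep them between $A$ and $C$. It is the pull-back of
the relative tangent bundle of a flag bundle of $C/A$. In particular it is a
quotient of $\cHom(C/A,C/A)$, and its rank is at most $\binom{\rk (C/A)}2$.

\begin{lemm}\label{lemm-log}
For every $b\in[0,r]$ we have $\dfrac{d_{b+1}-d_b}{k_{b+1}-k_b}\le2\ln n$.
\end{lemm}

\begin{proof}
For $a>b$, let $\rho_a$ and $\mu_a$ be the rank and the slope of $F_a/F_b$. For
$c\ge b+2$, the bundle $T(F_b,F_c)$ has a filtration with quotients
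$\cHom(F_{a-1}/F_b,\,F_a/F_{a-1})$ for $b+2\le a\le c$. The quotient of index
$a$ has rank $\rho_{a-1}(\rho_a-\rho_{a-1})$ and degree
$\rho_{a-1}\rho_a(\mu_a-\mu_{a-1})$. By Lemma \ref{lemm-two},
$$\sum_{a=b+2}^c\rho_{a-1}\rho_a\left(\mu_a-\mu_{a-1}
-2\,\frac{\rho_a-\rho_{a-1}}{\rho_a}\right)\le0\qquad\text{for all }c\le r+1.$$
The numbers $1/(\rho_{a-1}\rho_a)$ are positive and decreasing. Summation by
parts therefore gives
$$\mu_{r+1}-\mu_{b+1}\le2\sum_{a=b+2}^{r+1}\frac{\rho_a-\rho_{a-1}}{\rho_a}
\le2\ln\frac{\rho_{r+1}}{\rho_{b+1}}\le2\ln n .$$
Here $\mu_{r+1}=d_b/(n-k_b)\ge0$, and $-\mu_{b+1}$ is the ratio in the
statement.
\end{proof}

\begin{lemm}\label{lemm-gap}
Assume moreover that $d$ is nested and that no gap has a kernel. Then
$F_i/F_j\simeq\cO(-1)^{k_i-k_j}$ for every gap $(j,i)$, and \eqref{eq-D} holds.
\end{lemm}

\begin{proof}
We first show that $F_i^{\ge0}=F_j$. The constant bundle $F_i^{\ge0}$ contains
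$F_j$, differs from $F_i$, and is comparable with all members of the flag. So
$F_a\subset F_i^{\ge0}\subsetneq F_{a+1}$ for some $a$ with $j\le a<i$. It
follows that $F_i^{\ge0}=F_{a+1}^{\ge0}$, and by Riemann--Roch its rank
$\kappa$ is at least $k_{a+1}-d_{a+1}$.

Suppose that $a>j$. Then $d_a>0$, so $F_a\ne F_i^{\ge0}$ and Lemma
\ref{lemm-insert} applies. The left side of its inequality is nonpositive and
the right side is positive, which is absurd. So $a=j$. As the gap has no
kernel, Lemma \ref{lemm-h0} gives $F_i^{\ge0}=F_{j+1}^{\ge0}=F_j$.

Let $-e$ be the smallest degree of a summand of $F_i$, so that $e\ge1$. We must
show that $e=1$. Put $A=F_i^{\ge1-e}$. It is comparable with all members of the
flag, and $G=F_i/A$ is isomorphic to $\cO(-e)^h$ for some $h\ge1$. We have
$d_i\ge eh$. The bundle $Q=F_{i+1}/F_i$ is a quotient of a trivial bundle and
has degree $d_i$. Hence $Q^{\ge1}$ also has degree $d_i$; let $q$ be its rank.
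In the exact sequence
$$0\longrightarrow T(A,F_i)\longrightarrow T(A,F_{i+1})\longrightarrow
\cHom(G,Q)\longrightarrow0,$$
let $B$ be the preimage of $\cHom(G,Q^{\ge1})$. The bundle $T(A,F_i)$ is a
quotient of the trivial bundle $\cHom(G,G)$. So its degree is nonnegative, and
its rank is at most $h(h-1)/2$. Therefore
$$\deg B-2\rk B\ \ge\ hd_i+qeh-2qh-h(h-1)\ \ge\ (e-1)h^2+h+(e-2)qh.$$
If $e\ge2$ this is positive, contradicting Lemma \ref{lemm-two}.

Thus $F_i/F_j\simeq\cO(-1)^{k_i-k_j}$, which gives $d_i=k_i-k_j$. Its
subbundles $F_a/F_j$ have slope at most $-1$, which gives $d_a\ge k_a-k_j$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}}

We have $m(d)\ge0$, with equality if and only if $d=0$. By Propositions
\ref{prop-kernel} and \ref{prop-double}, a completed round is a reduction of
problems, doubles the dimension of the ambient space, and lowers $m$ by one. So
a reducible degree takes exactly $m(d)$ rounds. In a round, each gap adds at
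most one member to the flag, which is constant, and at least one nonconstant
member of that gap becomes constant. Hence at most $r$ members are added in
all. This proves the first statement.

The second statement follows from Lemma \ref{lemm-log}.

For the third, both recursions preserve nestedness and the existence of a
nonzero invariant. After the first step of any round, no gap has a kernel. By
Lemma \ref{lemm-gap}, condition \eqref{eq-D} then holds. So the procedure never
stops before reaching the degree zero. \qed

\section{Consequences and examples}\label{sec-cons}

\subsection{Combinatorial rules}

Lam \cite[Theorem 1.3]{Lam} expresses every Schubert structure constant for
$S_N$ as the cardinality of an explicit set of words. Applied to
$\widehat u,\widehat v,\widehat w$, this is a counting rule for all invariants
of reducible degree, and so for all nonzero invariants of nested degree.

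Hodges and Yin \cite[Theorem 1.1]{HY} prove that the function sending three
permutations in one-line notation to their Schubert structure constant is in
$\#\mathrm P$. This means that it counts strings of polynomial length that pass
a test running in polynomial time.

\begin{coro}
There is a function in $\#\mathrm P$ whose value at $(d,u,v,w)$ is
$\langle u,v,w\rangle^X_d$, for every flag variety $X$ of type $A$, every
nested degree $d$, and all words $u,v,w$ for $X$.
\end{coro}

\begin{proof}
If $m(d)>1+2\lceil\log_2n\rceil$, the invariant is zero by Theorem
\ref{theo-main}(2). Otherwise the procedure of Section \ref{sec-main} runs in
polynomial time. If it stops at a nonzero degree, the invariant is zero by
Theorem \ref{theo-main}(3). If not, apply the theorem of Hodges and Yin to
$\widehat u,\widehat v,\widehat w$, which have polynomial length.
\end{proof}

In a semistable degree (Example \ref{exam-nested}) no gap has a kernel, and the
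doubled degree is again semistable. So $Y$ has exactly $r$ steps. For $r\le3$,
the nonzero invariants of semistable degree are therefore counted by the
puzzles of \cite{BKPT,KZJ}.

\subsection{$K$-theory}

Let $\cO_u$ be the $K$-theory class of the structure sheaf of the closure of
$\Omega_u$. The $K$-theoretic invariant $I_d(\cO_u,\cO_v,\cO_w)$ is the Euler
characteristic of the product of the pull-backs of the three classes to the
space of stable maps $\overline M_{0,3}(X,d)$.

\begin{coro}
If $d$ is reducible, then
$I_d(\cO_u,\cO_v,\cO_w)=\chi(Y,\cO_{\widehat u}\cdot\cO_{\widehat v}\cdot
\cO_{\widehat w})$ for all words $u,v,w$.
\end{coro}

\begin{proof}
For general flags, the preimage in $\overline M_{0,3}(X,d)$ of the product of
the three Schubert varieties has rational singularities, and $I_d$ is the Euler
characteristic of its structure sheaf \cite{BM,BCMP}. By Kleiman's theorem this
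preimage contains $\GW(\cP,E)$ as a dense open subset. The same statements hold
for $Y$ in degree zero. By Theorem \ref{theo-main}(1), we may choose general
flags on both sides for which the two projective varieties are birational. The
Euler characteristic of the structure sheaf is a birational invariant of
projective varieties with rational singularities.
\end{proof}

\subsection{Two examples}

\begin{exam}
Let $X=\Fl(2;4)$ and $d=1$. The kernel recursion leads to $\Fl(1,2;4)$ in degree
$(0,1)$. The doubling recursion, with $g=3331$, then leads to $Y=\Fl(2,3;8)$.
The point class and the two classes of codimension $2$ become
$$1122\mapsto3331\,2133,\qquad1221\mapsto3331\,2331,\qquad
2112\mapsto3331\,3213 .$$
Their codimensions in $Y$ are $7$, $5$ and $5$, and $\dim Y=17$. Both sides of
Theorem \ref{theo-intro} equal $1$.
\end{exam}

\begin{exam}
Let $X=\Fl(1,2;4)$ and $d=(2,2)$, a semistable degree with $m(d)=2$. The first
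doubling has $g=3333$ and leads to $\Fl(1,2;8)$ in degree $(1,0)$. The second
has $g=33333322$ and leads to $Y=\Fl(1,4;16)$, of dimension $51$. The point
class $1233$ becomes $33333322\,3333\,1233$, of codimension $17$. Its cube has
degree $1$. On the quantum side, three general lines in $\PP^3$ lie on a unique
quadric, and three general points, one on each line, lie on a unique plane
section of that quadric.
\end{exam}

\subsection{The remaining degrees}

By duality, all the results also hold when the Harder--Narasimhan filtrations
of the duals of the tautological quotient bundles form a chain. Many degrees
remain. For instance, on $\Fl(1,2;3)$ in degree $(1,1)$ we have
$F_1\simeq\cO(-1)$ and $F_2\simeq\cO\oplus\cO(-1)$. The line bundles $F_1$ and
$F_2^{\ge0}$ are not comparable, and the dual curve has the same shape.

This is exactly where the argument stops. Let
$F\simeq(K\otimes\cO)\oplus\cO(-1)^b$ with $K\ne0$ and $b>0$. The space
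$H^0(F(1))$ meets $W_s$ in $K\otimes\ell_s$. Schubert conditions can prescribe
the dimensions of these three intersections. They do not force the three to
come from the same subspace $K$, unless $K\otimes S$ is a member of the flag, so
that Lemma \ref{lemm-three} applies. This requires $K\otimes\cO$ to be
comparable with the other members. We do not know the answer to Question
\ref{question} without that hypothesis.

\end{document}
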